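\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}

\title[Elementary proofs of density and non-density in $W^{k,p}$]{Elementary proofs of density and non-density of $C^\infty_c$ in $W^{k,p}$ under curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Honda, Mari, Rimoldi and Veronelli proved that, for $p>2$, test functions need not be dense in $W^{k,p}$, $k\ge2$, on a complete manifold with $\Sec\ge-1$. Their proof is indirect and passes through singular Gromov--Hausdorff limits. We give a direct proof in which the metric is an explicit formula and the only tools are Stokes' theorem and the inequalities of Morrey and H\"older in the plane. In each dimension, one manifold works for all $p>2$ at once. We also reprove their density theorems for $p\in[1,2]$, starting from the same cut-off functions, by one short computation that covers all orders and exponents.
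\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a complete Riemannian manifold without boundary. For an integer $k\ge0$ and $p\in[1,\infty)$, the space $W^{k,p}(M)$ consists of the functions whose weak covariant derivatives up to order $k$ lie in $L^p$, and it is normed by
\[
\|u\|_{W^{k,p}(M)}=\sum_{j=0}^k\|\nabla^ju\|_{L^p(M)}.
\]
Smooth functions are always dense in it \cite{GGP}. Compactly supported ones may not be, and we write $W^{k,p}_0(M)$ for the closure of $C^\infty_c(M)$.

\begin{problem}
Which curvature bounds force $W^{k,p}_0(M)=W^{k,p}(M)$?
\end{problem}

\noindent\textbf{Notation.} We denote by $r$ the distance from a point $o\in M$. The function $\lambda:[0,\infty)\to(0,\infty)$ is fixed, and for large $t$ it equals $t\,(\ln t)(\ln\ln t)\cdots$, with finitely many factors. The Laplacian of functions and tensors is $\Delta=\operatorname{tr}\nabla^2$. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. Constants may depend on the manifold, on $k$ and on $p$, but never on the index of a cut-off function or of a square.

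\medskip

For $k\le1$ completeness is enough \cite{Aubin}. For $k=p=2$, Bandara \cite{Bandara} showed that a lower Ricci bound suffices, and Impera, Rimoldi and Veronelli \cite{IRV} extended his result to unbounded curvature and to higher orders. The first complete manifold on which density fails, with curvature unbounded from below, is due to Veronelli \cite{V}. Honda, Mari, Rimoldi and Veronelli \cite{HMRV} then found that under a lower curvature bound the answer changes at $p=2$. The purpose of this note is to give simple proofs of their theorems. The positive ones can be stated together.

\begin{theorem}[{\cite[Theorems 1.3 and 1.8]{HMRV}}]\label{thm:density}
Let $M$ be complete and let $k\ge2$. Assume that
\begin{equation}\label{eq:hyp}
\begin{cases}
\Ric\gtrsim-\lambda(r)^2&\text{if }k=2,\\[2pt]
|\nabla^j\Riem|\lesssim\lambda(r)^{\frac{2+j}{k-1}}\quad\text{for }0\le j\le k-3&\text{if }k\ge3.
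\end{cases}
\end{equation}
Then $W^{k,p}_0(M)=W^{k,p}(M)$ for every $p\in[1,2]$.
\end{theorem}

As in \cite{HMRV}, we take from \cite{IRV} a sequence of cut-off functions $\chi_i$, and the task is to prove that $\int|f|^p|\nabla^k\chi_i|^2\to0$. In \cite{HMRV} this needs a regularity lemma for $|f|^{p/2}$ when $p>1$, a separate argument when $p=1$, and Sampson's Laplacian on symmetric tensors when $k\ge3$. We observe that their argument for $p=1$, viewed as an instance of Kato's inequality \cite{Kato}, works for every $p$. Writing the commutator of $\Delta$ and $\nabla$ in divergence form then handles every $k$ with no symmetrization.

\medskip

Our main concern is the negative result.

\begin{theorem}[{cf.\ \cite[Theorem 1.9]{HMRV}}]\label{thm:main}
For each $n\ge2$ there is a complete $n$-dimensional manifold $M$ with $\Sec\ge-1$ and finite volume such that
\[
W^{k,p}_0(M)\ne W^{k,p}(M)\qquad\text{for all }p>2\text{ and all }k\ge2.
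\]
\end{theorem}

The obstruction lies in a single end, so it survives connected sums.

\begin{theorem}[{cf.\ \cite[Theorem 1.10]{HMRV}}]\label{thm:block}
The manifold $M$ of Theorem \ref{thm:main} contains a relatively compact open set $V$, diffeomorphic to $\R^n$, with the following property. Let $N$ be any Riemannian $n$-manifold, let $V'\Subset N$ be diffeomorphic to $\R^n$, and form $M\sharp N$ by gluing along $V$ and $V'$, with the metrics unchanged outside these sets. Then
\[
W^{k,p}_0(M\sharp N)\ne W^{k,p}(M\sharp N)\qquad\text{for all }p>2\text{ and all }k\ge2.
\]
If the sectional curvature of $N$ is bounded from below, so is that of $M\sharp N$.
\end{theorem}

\begin{remark}
These statements are slightly stronger than those of \cite{HMRV}, where the manifold is chosen after $p$, and where Theorem \ref{thm:block} is stated for $p>n$ only. Our $M$ is diffeomorphic to $\R\times\T^{n-1}$. By Theorem \ref{thm:density}, it satisfies $W^{2,p}_0(M)=W^{2,p}(M)$ exactly when $p\le2$. To get an example with infinite volume and $\Sec\ge-1$, take $N=\R^n$ and rescale.
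\end{remark}

Let us compare the two proofs. In \cite{HMRV}, each annulus of a convex hypersurface of hyperbolic space is covered with more and more spikes, so that it converges to an Alexandrov space with a dense set of singular points. The theory of $L^p$-convergence under Ricci bounds, together with a decay estimate of De Philippis and N\'u\~nez-Zimbr\'on on $\mathsf{RCD}$ spaces \cite{DZ}, shows that limits of $W^{2,p}$-bounded functions are locally constant there. The number of spikes is then selected, annulus by annulus, by induction and contradiction.

We take no limit of spaces. We cut a two-dimensional cusp into conformal squares, the $j$-th of side about $1/j$, and place \emph{one} spike in each. The spike has total curvature about $j^{-2}$, which is what the bound $\Sec\ge-1$ allows, concentrated in a disc of coordinate radius $e^{-j}$. By Stokes' theorem, a vector field cannot be nearly parallel around this disc unless it is small somewhere in it. By Morrey's inequality it is then small on the whole square. Applied to $\nabla u$, this bounds the variation of $u$ across the $j$-th square by $j^{-2(p-1)/p}$ times the $L^p$ norm of $\nabla^2u$ on that square. Since $\sum j^{-2}<\infty$, no function with small Hessian can pass from $1$ to $0$ along the cusp.

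Several ideas come from earlier work. That conical points force gradients to vanish was discovered in \cite{DZ}, and was exploited on non-compact manifolds in \cite{MV,HMRV}. Testing density on a function that is constant on an end of finite volume goes back to \cite{V}. Placing spikes along such an end, and raising the dimension by a product, are due to \cite{HMRV}. Conformal factors $(|z|^2+\eps)^\beta$ on disjoint discs were used in \cite{MPV} to disprove $L^p$-gradient estimates, on surfaces with no lower curvature bound. Finally, Lemma \ref{lem:stokes} is the classical computation behind the Gauss--Bonnet formula, and related inequalities governed by holonomy are familiar in gauge theory, see for instance \cite{CS}. What we add is the explicit metric, and the observation that this computation can replace the whole compactness argument.

\section{Density when $p\in[1,2]$}

\subsection{A consequence of Kato's inequality}

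\begin{lemma}\label{lem:kato}
Let $M$ be complete, $p\in[1,\infty)$ and $f\in C^\infty(M)\cap W^{2,p}(M)$. Set $w=|f|^p$ and $h=p|f|^{p-1}|\Delta f|$, with $|f|^0=1$. Then $w,|\nabla w|,h\in L^1(M)$ and
\[
-\int_M\langle\nabla w,\nabla\psi\rangle\le\|\psi\|_{L^\infty}\|h\|_{L^1}\qquad\text{for all }0\le\psi\in C^\infty_c(M).
\]
\end{lemma}

\begin{proof}
The function $w$ is locally Lipschitz with $|\nabla w|\le p|f|^{p-1}|\nabla f|$, so integrability follows from H\"older's inequality. Since $t\mapsto(t^2+\eps)^{p/2}$ is convex,
\[
\Delta(f^2+\eps)^{p/2}\ge-p(f^2+\eps)^{(p-1)/2}|\Delta f|.
\]
Test this against a compactly supported Lipschitz function $\xi\ge0$ and let $\eps\to0$. Dominated convergence gives $\int\langle\nabla w,\nabla\xi\rangle\le\int h\xi$. Now let $m=\|\psi\|_{L^\infty}$ and $\xi=m\min\{1,(2-r/R)_+\}-\psi$. For large $R$ we have $0\le\xi\le m$, hence
\[
-\int_M\langle\nabla w,\nabla\psi\rangle\le m\|h\|_{L^1}+\frac mR\|\nabla w\|_{L^1}.
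\]
Let $R\to\infty$.
\end{proof}

\subsection{Density for all orders}

Put $\Lambda=\lambda(r)^{1/(k-1)}$. We use the cut-off functions of Impera, Rimoldi and Veronelli (\cite[Corollary 5.2 and its proof]{IRV}; see also \cite{BS} for $k=2$), whose growth function corresponds to our $\Lambda$. Their result is that, under \eqref{eq:hyp}, there are uniformly bounded $\chi_i\in C^\infty_c(M)$ and radii $R_i\to\infty$ such that
\begin{equation}\label{eq:cutoff}
\chi_i=1\ \text{ on }\{r\le R_i\},\qquad|\nabla^j\chi_i|\lesssim\Lambda^{j-k}\ \ (1\le j\le k-1),\qquad|\Delta\nabla^{k-2}\chi_i|\lesssim1.
\end{equation}
No bound on $\nabla^k\chi_i$ is provided. These functions play no role in Section \ref{sec:non}.

\begin{proof}[Proof of Theorem \ref{thm:density}]
By \cite{GGP} it is enough to show that $\chi_if\to f$ in $W^{k,p}(M)$ for smooth $f\in W^{k,p}(M)$. Let $w,h$ be as in Lemma \ref{lem:kato}. By \eqref{eq:cutoff}, the derivatives of $\chi_i$ of orders $1,\dots,k-1$ tend to zero uniformly. So all terms given by the Leibniz rule tend to zero in $L^p$, except possibly $f\nabla^k\chi_i$. As $p\le2$,
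\[
\int_M|f|^p|\nabla^k\chi_i|^p\le\Big(\int_Mw|\nabla^k\chi_i|^2\Big)^{p/2}\Big(\int_Mw\Big)^{1-p/2}.
\]
With $S=\nabla^{k-2}\chi_i$ and $T=\nabla S$, it therefore remains to prove that $\int w|\nabla T|^2\to0$.

We use index notation in an orthonormal frame, sum over repeated indices, and let $R_{ab}=\nabla_a\nabla_b-\nabla_b\nabla_a$ be the action of the curvature on tensors. Commuting derivatives twice,
\[
\nabla_a\nabla_a\nabla_bS=\nabla_b\nabla_a\nabla_aS+\nabla_a(R_{ab}S)+R_{ab}\nabla_aS.
\]
In other words,
\[
(\Delta T)_b=\nabla_aB_{ab}+Z_b,\qquad\text{where}\quad B_{ab}=g_{ab}\,\Delta S+R_{ab}S,\quad Z_b=R_{ab}\nabla_aS.
\]
If $k=2$, then $R_{ab}S=0$ and $\langle Z,T\rangle=\Ric(\nabla\chi_i,\nabla\chi_i)$. If $k\ge3$, then $|R_{ab}S|\lesssim|\Riem||S|$ and $|Z|\lesssim|\Riem||T|$, where $|\Riem|\lesssim\Lambda^2$ and $|S|\lesssim\Lambda^{-2}$. In both cases $|T|\lesssim\Lambda^{-1}$, so \eqref{eq:hyp} and \eqref{eq:cutoff} give
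\[
|B|\lesssim1,\qquad-\langle Z,T\rangle\lesssim1,\qquad\|T\|_{L^\infty}\to0.
\]
Moreover, $B$ and $T$ are compactly supported in $\{r\ge R_i\}$. Multiply the identity $|\nabla T|^2=\frac12\Delta|T|^2-\langle\Delta T,T\rangle$ by $w$, integrate by parts, and apply Lemma \ref{lem:kato} with $\psi=|T|^2$:
\begin{align*}
\int_Mw|\nabla T|^2&=-\frac12\int_M\langle\nabla w,\nabla|T|^2\rangle+\int_M\langle B,\nabla(wT)\rangle-\int_Mw\langle Z,T\rangle\\
&\le\frac12\|T\|_{L^\infty}^2\|h\|_{L^1}+C\int_{\{r\ge R_i\}}\big(w|\nabla T|+|\nabla w|+w\big).
\end{align*}
Since $C|\nabla T|\le\frac12|\nabla T|^2+\frac12C^2$, we conclude that
\[
\int_Mw|\nabla T|^2\lesssim\|T\|^2_{L^\infty}\|h\|_{L^1}+\int_{\{r\ge R_i\}}\big(|\nabla w|+w\big)\longrightarrow0.\qedhere
\]
\end{proof}

\section{Non-density when $p>2$: an explicit counterexample with $\Sec\ge-1$}\label{sec:non}

\subsection{Construction of the metric}

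Let $\Sigma=\R\times(\R/\Z)$, with coordinates $z=(x,y)$. We write $\nabla_0$, $\Delta_0$, $ds_0$ for the gradient, Laplacian and length element of the flat metric $dx^2+dy^2$. For integers $j\ge3$ set
\[
z_j=(j,0),\qquad Q_j=z_j+[-\tfrac12,\tfrac12]^2,\qquad\delta_j=e^{-j}.
\]
Up to their boundaries, the squares $Q_j$ tile the end $E=\{x\ge5/2\}$. Fix $\eta\in C^\infty_c(\{|z|<1/2\})$ with $0\le\eta\le1$ and $\eta=1$ on $\{|z|\le1/4\}$. Our metric is
\begin{equation}\label{eq:metric}
g=e^{2\varphi}(dx^2+dy^2),\qquad\varphi=-\frac12\ln(1+x^2)-\sum_{j\ge3}\frac{\eta(z-z_j)}{j^2}\,\ln\big(|z-z_j|^2+\delta_j^2\big).
\end{equation}
The $j$-th summand is supported in the interior of $Q_j$, so $g$ is smooth. Let $K$, $dA$ and $ds$ be its Gauss curvature, area element and length element. Norms and covariant derivatives refer to $g$ unless stated otherwise.

\begin{lemma}\label{lem:metric}
The surface $(\Sigma,g)$ is complete, its area is finite, and $K$ is bounded from below. Moreover, for $j\ge3$,
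\begin{align}
&e^\varphi\asymp j^{-1}\quad\text{on }Q_j,\label{eq:size}\\
&\int_{|z-z_j|\le\rho}K\,dA\ge j^{-2}\quad\text{whenever }\delta_j\le\rho\le2\delta_j.\label{eq:spike}
\end{align}
\end{lemma}

\begin{proof}
Let $\varphi_0=-\frac12\ln(1+x^2)$ and $\ell_j(z)=\ln(|z|^2+\delta_j^2)$. For $|z|\le1/2$ we have $-2j\le\ell_j\le0$. Hence $0\le\varphi-\varphi_0\le1$, that is, $e^\varphi\asymp(1+x^2)^{-1/2}$ on $\Sigma$. This gives completeness, finite area and \eqref{eq:size}.

Next, $K=-e^{-2\varphi}\Delta_0\varphi$, and
\[
\Delta_0\varphi_0=\frac{x^2-1}{(1+x^2)^2}\le\frac1{1+x^2},\qquad\Delta_0\ell_j=\frac{4\delta_j^2}{(|z|^2+\delta_j^2)^2}\ge0.
\]
On $\{1/4\le|z|\le1/2\}$ the functions $\ell_j$ are bounded in $C^2$, uniformly in $j$. Thus $-\Delta_0(\eta\ell_j)\lesssim1$ everywhere. As $j^{-2}\asymp(1+x^2)^{-1}$ on $Q_j$, we get $\Delta_0\varphi\lesssim(1+x^2)^{-1}\le e^{2\varphi}$ on $\Sigma$. So $K$ is bounded from below.

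Finally, let $\delta_j\le\rho\le2\delta_j$. Then $\rho<1/4$, and $\Delta_0\varphi_0\le4j^{-2}$ on $Q_j$. Therefore
\[
\int_{|z-z_j|\le\rho}K\,dA=-\int_{|z-z_j|\le\rho}\Delta_0\varphi\,dx\,dy\ge\frac1{j^2}\Big(\frac{4\pi\rho^2}{\rho^2+\delta_j^2}-4\pi\rho^2\Big)\ge\frac1{j^2}\Big(2\pi-\frac\pi4\Big).\qedhere
\]
\end{proof}

\subsection{The estimate along the cusp}

\begin{lemma}\label{lem:stokes}
Let $D$ be a smooth closed disc in a Riemannian surface, and let $X$ be a smooth vector field on $D$. Then
\[
\min_D|X|\cdot\Big|\int_DK\,dA\Big|\le\int_{\partial D}|\nabla X|\,ds.
\]
\end{lemma}

\begin{proof}
We may assume that $X$ has no zero in $D$. Complete $e_1=X/|X|$ to an orthonormal frame $e_1,e_2$ on $D$, which orients $D$. The connection form
\[
\omega(v)=\langle\nabla_ve_1,e_2\rangle=\frac{\langle\nabla_vX,e_2\rangle}{|X|}
\]
satisfies $d\omega=-K\,dA$ and $|\omega|\le|\nabla X|/\min_D|X|$. Apply Stokes' theorem.
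\end{proof}

We also need Morrey's inequality on a Euclidean unit square $Q$: if $p>2$ and $v$ is Lipschitz on $Q$, then
\begin{equation}\label{eq:morrey}
\max_Qv-\min_Qv\lesssim\|\nabla_0v\|_{L^p(Q,\,dx\,dy)}.
\end{equation}
This is \cite[Lemma 7.16]{GT} followed by H\"older's inequality.

\begin{proposition}\label{prop:end}
Let $p>2$. If $u\in C^\infty(\Sigma)$ vanishes for all large $x$, then
\[
\sup_E|u|\lesssim\|\nabla^2u\|_{L^p(E)},
\]
with a constant independent of $u$.
\end{proposition}

\begin{proof}
Let $X=\nabla u$ and $a=e^\varphi|\nabla X|$. Then $|\nabla X|\,ds=a\,ds_0$, and the Lipschitz function $|X|$ satisfies $\big|\nabla_0|X|\big|\le a$ almost everywhere. Since $a^p\,dx\,dy=e^{(p-2)\varphi}|\nabla^2u|^p\,dA$, \eqref{eq:size} gives
\begin{equation}\label{eq:Aj}
A_j:=\|a\|_{L^p(Q_j,\,dx\,dy)}\lesssim j^{\frac2p-1}\|\nabla^2u\|_{L^p(Q_j)}.
\end{equation}
By \eqref{eq:spike} and Lemma \ref{lem:stokes},
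\[
j^{-2}\min_{Q_j}|X|\le\int_{|z-z_j|=\rho}a\,ds_0\qquad\text{for }\delta_j\le\rho\le2\delta_j.
\]
Integrate in $\rho$ and use H\"older's inequality to obtain
\[
\delta_j\,j^{-2}\min_{Q_j}|X|\le\int_{|z-z_j|\le2\delta_j}a\,dx\,dy\le(4\pi\delta_j^2)^{1-\frac1p}A_j.
\]
As $p>2$, the sequence $j^2\delta_j^{1-2/p}=j^2e^{-j(1-2/p)}$ is bounded. Hence $\min_{Q_j}|X|\lesssim A_j$, and \eqref{eq:morrey} upgrades this to $\max_{Q_j}|X|\lesssim A_j$. Now $|\partial_xu|\le e^\varphi|X|$. With $q=p/(p-1)$, \eqref{eq:size} and \eqref{eq:Aj} thus yield
\[
\max_{Q_j}|\partial_xu|\lesssim j^{-1}A_j\lesssim j^{-2/q}\|\nabla^2u\|_{L^p(Q_j)}.
\]
Integrating $\partial_xu$ from $x=+\infty$, and using H\"older's inequality for sums, we find
\[
\sup_E|u|\le\sum_{j\ge3}\max_{Q_j}|\partial_xu|\lesssim\Big(\sum_{j\ge3}j^{-2}\Big)^{1/q}\|\nabla^2u\|_{L^p(E)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:block}}

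Multiply $g$ by a constant so that $K\ge-1$. This only changes the constant in Proposition \ref{prop:end}. Let $M=\Sigma\times\T^{n-2}$, where the torus is flat, and is a point if $n=2$. By Lemma \ref{lem:metric}, $M$ is complete, has finite volume and satisfies $\Sec\ge-1$. Let $V$ be a small ball with closure in $\{x<0\}$, and let $M'$ stand for either $M$ or $M\sharp N$. In both cases the region $\{x\ge0\}$ of $M$, with its metric, is a closed subset of $M'$. It contains $\Omega=E\times\T^{n-2}$.

Fix $p>2$ and $k\ge2$, and let $u\in C^\infty_c(M')$. Then $u$ vanishes on $\Omega$ for all large $x$. Each slice $E\times\{t\}$ is totally geodesic, so the Hessian of $u(\cdot,t)$ has norm at most $|\nabla^2u|$. Apply Proposition \ref{prop:end}, whose proof only involves the values of the function on $E$, to each slice. Raising to the power $p$ and integrating over $E$ and then in $t$, we get
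\begin{equation}\label{eq:poincare}
\|u\|_{L^p(\Omega)}\le C\|\nabla^2u\|_{L^p(\Omega)}\qquad\text{for all }u\in C^\infty_c(M').
\end{equation}
By continuity, \eqref{eq:poincare} holds for all $u\in W^{k,p}_0(M')$.

Let $F$ be a smooth function of $x$ equal to $0$ for $x\le1$ and to $1$ for $x\ge2$, extended by zero from $\{x\ge0\}$ to the rest of $M'$. Its support has finite volume and its gradient has compact support, so $F\in W^{k,p}(M')$. But $F\equiv1$ on $\Omega$, so $F$ violates \eqref{eq:poincare}. Hence $F\notin W^{k,p}_0(M')$.

Finally, outside a compact set the metric of $M\sharp N$ is that of $M$ or of $N$. Its sectional curvature is therefore bounded from below whenever that of $N$ is. \qed

\end{document}
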